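\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\setC}{\mathcal C}
\newcommand{\Y}{\mathbf Y}
\newcommand{\dl}{\mathrm d}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\mubar}{\bar\mu}
\newcommand{\muhat}{\hat\mu}
\newcommand{\mbar}{\bar m}
\newcommand{\mhat}{\hat m}
\newcommand{\para}[1]{\par\medskip\noindent\emph{#1.}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the coupling bound]{A Short Proof of the Coupling Bound
for Fr\'echet Means of Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
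Rico and Sch\"otz bound the mean squared error of the empirical Fr\'echet mean of
arbitrarily dependent observations in a separable complete $\CAT(\kappa)$ space by
the displacements of exchangeable copies of the sample. We give a short proof of this
coupling bound for every $\kappa$ and for the full range of circumradii, with slightly
smaller constants when $\kappa>0$. We do not assume any quadruple, variance, or
contraction inequality. The geometric input consists of the triangle inequality for
angles, the law of cosines, and the first variation formula. The same argument gives
their coupling bounds for power Fr\'echet means in Hadamard spaces.
\end{abstract}

\maketitle

\section{Introduction}

In a Hilbert space, the error of an average of dependent observations is found by
expanding a square. In a metric space $(\Q,d)$, the expectation and the average of
$\Y=(Y_1,\dots,Y_n)$ give way to the Fr\'echet means
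\[
 \mbar=\operatorname*{arg\,min}_{q\in\Q}\frac1n\sum_{i=1}^n\E\big[d(Y_i,q)^2\big],
 \qquad
 \mhat=\operatorname*{arg\,min}_{q\in\Q}\frac1n\sum_{i=1}^n d(Y_i,q)^2,
\]
and there is no square to expand. Rico and Sch\"otz \cite{RS26} found a substitute.
For each $i$, let $\Y^i$ be a second sample such that the pair $(\Y,\Y^i)$ is
exchangeable and $Y_i^i$ is independent of $\Y$. Their main theorem, the
\emph{coupling bound}, states that in a separable complete $\CAT(\kappa)$ space
\begin{equation}\label{eq:intro}
 \E\big[d(\mbar,\mhat)^2\big]
 \le\frac{C_\Delta^4}{2n^2}\sum_{i,k=1}^n\E\big[d(Y_i,Y_i^i)\,d(Y_k,Y_k^i)\big],
 \qquad C_\Delta:=\frac{\Delta}{\sin\Delta}.
\end{equation}
For $\kappa\le0$, we have $\Delta=0$ and $C_0=1$. For $\kappa>0$, the data lie in a
closed convex set of circumradius $\varrho$, and $\Delta=2\varrho\sqrt\kappa<\pi$.

The probabilistic part of their proof is a brief symmetrization, which we keep. Most
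of the work lies in three geometric results taken from other papers: a quadruple
inequality, a variance inequality, and a Wasserstein contraction property. Separate
versions of these are imported for nonpositive curvature, for positive curvature, and
for power means. We replace all nine imported inequalities by direct computations
with the law of cosines.

\subsection{Two estimates for one function}

Put $h_{pq}(y):=d(y,q)^2-d(y,p)^2$. In a Hilbert space, this function is affine with
slope $2d(p,q)$. If $p$ and $q$ are the means of $\mu$ and $\nu$, its integral against
$\mu-\nu$ equals $2d(p,q)^2$. One side of each statement is enough for
\eqref{eq:intro}:
\begin{equation}\label{eq:two}
 \operatorname{Lip}(h_{pq})\le2C_\Delta\,d(p,q),
 \qquad
 \int h_{pq}\,\dl(\mu-\nu)\ge2\cos(\Delta/2)\,d(p,q)^2 .
\end{equation}
The first estimate comes from polar coordinates at a point that moves from $p$ to $q$.
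The second is the delicate one, because $d(y,\cdot)^2$ need not be convex on the data
domain when $\Delta>\pi/2$. We average the law of cosines at each of the two means.
This gives two lower bounds that depend on the distances of $p$ and $q$ from the
center of the domain. Only their sum is needed, and in the sum the triangle inequality
removes this dependence.

\subsection{Results}\leavevmode

\para{Quadratic Fr\'echet means}
Theorem~\ref{thm:main} gives \eqref{eq:intro} and the intermediate bound that
accompanies it in \cite[Theorems~4.2 and~5.1]{RS26}, under the same hypotheses. Each
factor $C_\Delta^2$ is replaced by $C_\Delta/\cos(\Delta/2)$, which is smaller for
$\Delta>0$. For $\kappa\le0$, the imported inequalities are classical and the saving
is modest. The main saving is for $\kappa>0$.

\para{Power Fr\'echet means}
Theorem~\ref{thm:power} gives the three bounds of \cite[Theorem~6.7]{RS26} for means
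of order $\alpha\in(1,2)$. The same polar coordinates reduce the geometry to two
properties of the function $|\cdot|^\alpha$ on $\R^2$.

\subsection{Related work}

The bounds and the symmetrization in Lemma~\ref{lem:swap} are due to Rico and
Sch\"otz, who build on replace-one stability \cite{BE02,BS25}. Deducing the stability
of a mean from an upper and a lower estimate as in \eqref{eq:two} is a standard step;
see \cite{BS25,Sch25b}.

The first estimate in \eqref{eq:two} is Reshetnyak's quadruple inequality for
$\kappa=0$ \cite[Proposition~2.4]{Stu03}. For $\kappa>0$, it is due to Sch\"otz
\cite[Theorem~1.4]{Sch26a}. Boukhateb, Brunel, and Stromme
\cite[Proposition~3.3]{BBS26} obtain it with a larger constant from Berestovskii's
cone theorem. Our proof is a planar form of the familiar Lipschitz estimate for the
logarithm map. We have not compared it with the appendix of \cite{Sch26a} and claim no
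priority for it.

The closest predecessors of the second estimate are the variance inequalities of
\cite[Theorem~A.2]{Sch26b} and \cite{BBS26}. The former, which is the one used in
\cite{RS26}, combines a comparison result of Yokota \cite[Proposition~23]{Yok16} with
a change of measure and Jensen's inequality for a jointly convex function. That paper
also determines optimal variance and contraction constants, which we neither need nor
recover. The idea of testing the first-order condition in the direction of the center,
so as to bound $\int r\cot r\,\dl\mu$ from below, comes from uniqueness proofs for
means on spheres and manifolds \cite{Ken90,BF01,Afs11}.

For powers, the quadruple inequality was first proved by a long case analysis
\cite[Theorem~3]{Sch19}. The shorter proof in \cite{Sch26a} uses the inequalities of
Reshetnyak and Ptolemy and a representation by Huber functions. We obtain the same
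constant from the H\"older continuity of a planar gradient. Our lower estimate for
powers is a form of the variance inequality of \cite{Sch25a}, which also rests on
comparison with Euclidean distances. The moment estimates at the end of
Section~\ref{sec:power} follow \cite{RS26,Sch25b}.

\subsection{Outline}

Section~\ref{sec:setting} lists the hypotheses and all facts used without proof.
Section~\ref{sec:quadratic} contains the whole proof of the coupling bound.
Section~\ref{sec:power} adapts it to power means, using one planar inequality that is
verified in the appendix.

\section{Setting and notation}\label{sec:setting}

Let $(\Q,d)$ be a separable complete $\CAT(\kappa)$ space, and write
$\ol qp:=d(q,p)$.

\para{Data domain}
If $\kappa\le0$, then $\Q$ is a Hadamard space. In this case, let $\setC:=\Q$,
$\Delta:=0$, and $\alpha\in(1,2]$. If $\kappa>0$, let $\alpha=2$, let $\setC$ be a
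nonempty closed convex set with
$\varrho:=\inf_{o\in\Q}\sup_{y\in\setC}\ol oy<\pi/(2\sqrt\kappa)$, and put
$\Delta:=2\varrho\sqrt\kappa$. The function $C_t:=t/\sin t$, with $C_0:=1$, is
increasing on $[0,\pi)$.

Our statements are invariant under scaling, so the proofs take $\kappa\in\{0,1\}$. For
$\kappa=1$, the diameter of $\setC$ is at most $\Delta$. We then fix
$R\in(\varrho,\pi/2)$ and a closed ball $B\supseteq\setC$ of radius $R$, and we call
its center $o$. For $\kappa=0$, we put $B:=\Q$. Any two points of $B$ are joined by a
unique geodesic \cite[II.1.4]{BH99}.

\para{Angles}
For $x,y,z\in B$, let $r:=\ol xy$, $s:=\ol xz$, and $u:=\ol yz$. Let
$\theta:=\angle_x(y,z)\in[0,\pi]$ be the Alexandrov angle, with the convention
$\theta:=\pi/2$ if $rs=0$. We use three textbook facts, whose degenerate cases are
immediate.
\begin{enumerate}
\item[(TI)] \textbf{Triangle inequality} \cite[I.1.14]{BH99}. For $q\in B$, we have
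$|\angle_x(y,q)-\angle_x(z,q)|\le\theta$.
\item[(LC)] \textbf{Law of cosines} \cite[II.1.7]{BH99}. We have
\begin{align*}
 u^2&\ge r^2+s^2-2rs\cos\theta &&\text{if }\kappa=0,\\
 \cos u&\le\cos r\cos s+\sin r\sin s\cos\theta &&\text{if }\kappa=1.
\end{align*}
\item[(FV)] \textbf{First variation} \cite[II.3.6]{BH99}. If $\gamma$ is the
unit-speed geodesic from $x$ to $z\ne x$, then $t\mapsto d(y,\gamma_t)^\alpha$ has
right derivative $-\alpha r^{\alpha-1}\cos\theta$ at $t=0$.
\end{enumerate}
As noted in \cite[Section~2]{BBS26}, (LC) needs no restriction on the perimeter.
Indeed, if $\kappa=1$ and $r+s+u\ge2\pi$, then $0<2\pi-r-s\le u<\pi$, so
$\cos u\le\cos(r+s)$, which implies (LC).

\para{Means}
All measures $\mu,\nu$ below are Borel probability measures on $\setC$ with finite
$\alpha$-th moment. The mean $m(\mu)$ is the minimizer over $\Q$ of
$q\mapsto\int\ol yq^\alpha\,\dl\mu(y)$. As in \cite{RS26}, the statements presuppose
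that it is well defined and lies in $\setC$; see \cite[Proposition~4.3]{Stu03},
\cite[Theorem~B]{Yok16}, and \cite[Proposition~5.2 and Corollary~5.8]{Sch25a}. We use
nothing else from these papers.

The objective has nonnegative right derivative along every geodesic leaving
$p=m(\mu)$. Hence (FV) gives
\begin{equation}\label{eq:foc}
 \int\ol py^{\alpha-1}\cos\angle_p(y,z)\,\dl\mu(y)\le0,\qquad z\in B.
\end{equation}
We may differentiate under the integral because, for $t\le1$, the difference quotients
are continuous in $y$ and bounded by $\alpha(\ol py+1)^{\alpha-1}$. Finally, define
\[
 h_{pq}(y):=\ol yq^\alpha-\ol yp^\alpha .
\]

\para{Sampling notation}
The sample $\Y=(Y_1,\dots,Y_n)$ takes values in $\setC^n$. Its joint law is arbitrary,
and its marginals $\mu_i$ have finite $\alpha$-th moments. For each $i$, let
$\Y^i=(Y_1^i,\dots,Y_n^i)$ be an \emph{exchangeable copy with $i$-independence}. This
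means that $(\Y,\Y^i)$ and $(\Y^i,\Y)$ have the same law and that $Y_i^i$ is
independent of $\Y$. We write $\mbar$, $\mhat$, and $\mhat^i$ for the means of
\[
 \mubar:=\frac1n\sum_{k=1}^n\mu_k,\qquad
 \muhat:=\frac1n\sum_{k=1}^n\delta_{Y_k},\qquad
 \muhat^i:=\frac1n\sum_{k=1}^n\delta_{Y_k^i}.
\]

\section{Quadratic Fr\'echet means in spaces with curvature bounded above}
\label{sec:quadratic}

We prove the two estimates in \eqref{eq:two} and then combine them.

\subsection{Preliminaries}

\begin{lemma}[Upper estimate]\label{lem:upper}
Let $\alpha=2$. For $p,q,y,z\in\setC$,
\[
 |h_{pq}(y)-h_{pq}(z)|\le2C_\Delta\,\ol pq\,\ol yz .
\]
\end{lemma}

\begin{proof}
Assume $p\ne q$. Let $\gamma$ be the unit-speed geodesic from $p$ to $q$, which stays
in $\setC$, and fix $x=\gamma_t\ne q$. Map $\setC$ to $\R^2$ by the polar coordinates
\[
 v(y):=\ol xy\,\big(\cos\angle_x(y,q),\ \sin\angle_x(y,q)\big).
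\]
With $r,s,u,\theta$ as in Section~\ref{sec:setting}, we claim that
\begin{equation}\label{eq:polar}
 |v(y)-v(z)|^2\le(r-s)^2+2rs(1-\cos\theta)\le C_\Delta^2\,u^2 .
\end{equation}
The first inequality follows from (TI). For $\kappa=0$, the second is (LC). For
$\kappa=1$, it follows from $C_\Delta\ge1$, from $rs\le C_\Delta^2\sin r\sin s$, and
from (LC) in the form
\[
 2\sin r\sin s\,(1-\cos\theta)\le2\cos(r-s)-2\cos u
 =\int_{|r-s|}^u2\sin\tau\,\dl\tau\le u^2-(r-s)^2 .
\]
By (FV), the right derivative of the Lipschitz function
$t\mapsto d(y,\gamma_t)^2-d(z,\gamma_t)^2$ is the first coordinate of
$-2(v(y)-v(z))$. By \eqref{eq:polar}, its absolute value is at most $2C_\Delta u$.
Integrating over $t\in[0,\ol pq]$ gives the lemma.
\end{proof}

\begin{lemma}[Lower estimate]\label{lem:lower}
Let $\alpha=2$, $p=m(\mu)$, and $q=m(\nu)$. Then
\[
 \int h_{pq}\,\dl(\mu-\nu)\ge2\cos(\Delta/2)\,\ol pq^2 .
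\]
\end{lemma}

\begin{proof}
Write $\ell:=\ol pq$ and $r=r(y):=\ol py$. The left-hand side equals
$\int h_{pq}\,\dl\mu+\int h_{qp}\,\dl\nu$. For $\kappa=0$, (LC) reads
$h_{pq}(y)\ge\ell^2-2\ell r\cos\angle_p(y,q)$. By \eqref{eq:foc}, the first integral
is at least $\ell^2$, and by symmetry so is the second.

Let $\kappa=1$, and put $\lambda:=\int C_r\cos r\,\dl\mu$. Multiply (LC) at $x=p$ by
$C_r=r/\sin r$ and integrate over $y$. The term that contains the angle is nonpositive
by \eqref{eq:foc}, so
\begin{equation}\label{eq:avg}
 \int C_r\cos\ol yz\,\dl\mu(y)\le\lambda\cos\ol pz,\qquad z\in B.
\end{equation}
We use this twice. At $z=o$, the integrand is at least $\cos R$, and therefore
$\lambda\ge\cos R\,\sec\ol po$. Next, as $C_t$ is increasing, every $u\in[0,\pi)$,
whether larger or smaller than $r$, satisfies
\[
 u^2-r^2=2\int_r^uC_t\sin t\,\dl t\ge2C_r(\cos r-\cos u).
\]
Taking $u=\ol yq$ and applying \eqref{eq:avg} at $z=q$, we obtain
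\[
 \int h_{pq}\,\dl\mu\ge2\lambda(1-\cos\ell)\ge4\cos R\,\sin^2(\ell/2)\,\sec\ol po .
\]
The same bound holds for $\int h_{qp}\,\dl\nu$ with $\ol qo$ in place of $\ol po$. The
secant is convex and increasing on $[0,\pi/2)$, and $\ol po+\ol qo\ge\ell$. Hence
$\sec\ol po+\sec\ol qo\ge2\sec(\ell/2)$, and adding the two bounds gives
\[
 \int h_{pq}\,\dl(\mu-\nu)\ge8\cos R\,\sin(\ell/2)\tan(\ell/2)\ge2\ell^2\cos R .
\]
The last step uses $\sin t\tan t=(\int_0^t\cos)(\int_0^t\sec^2)\ge t^2$ for
$t\in[0,\pi/2)$, which follows from the Cauchy--Schwarz inequality. Finally, let
$R\downarrow\varrho=\Delta/2$.
\end{proof}

\subsection{The coupling bound}

The next identity is the symmetrization of Rico and Sch\"otz. We prove it for every
$\alpha$, since Section~\ref{sec:power} needs it too. Put
$G:=\int h_{\mbar\mhat}\,\dl(\mubar-\muhat)$.

\begin{lemma}[Symmetrization]\label{lem:swap}
If $\mhat$ is a continuous function of $\Y$ and
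$\E[\ol\mbar\mhat^\alpha]<\infty$, then
\[
 \E[G]=\frac1{2n}\sum_{i=1}^n
 \E\big[h_{\mhat^i\mhat}(Y_i^i)-h_{\mhat^i\mhat}(Y_i)\big].
\]
\end{lemma}

\begin{proof}
All the random points have finite $\alpha$-th moments, so every term is integrable.
Since $Y_i^i$ has law $\mu_i$ and is independent of $\mhat$,
\[
 \E[G]=\frac1n\sum_{i=1}^n\E\big[h_{\mbar\mhat}(Y_i^i)-h_{\mbar\mhat}(Y_i)\big]
 =\frac1n\sum_{i=1}^n\E\big[h_{\mbar\mhat^i}(Y_i)-h_{\mbar\mhat^i}(Y_i^i)\big],
\]
where the second equality swaps $\Y$ and $\Y^i$. Average the two sums and use
$h_{\mbar\mhat}-h_{\mbar\mhat^i}=h_{\mhat^i\mhat}$.
\end{proof}

\begin{theorem}[Coupling bound]\label{thm:main}
In the setting of Section~\ref{sec:setting}, let $\alpha=2$ and
$K:=C_\Delta/\cos(\Delta/2)$. Then
\begin{equation}\label{eq:main}
 \E\Big[\ol\mbar\mhat^2\Big]
 \le\frac K{2n}\sum_{i=1}^n\E\Big[\ol{Y_i}{Y_i^i}\;\ol{\mhat}{\mhat^i}\Big]
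 \le\frac{K^2}{2n^2}\sum_{i,k=1}^n\E\Big[\ol{Y_i}{Y_i^i}\;\ol{Y_k}{Y_k^i}\Big].
\end{equation}
\end{theorem}

\begin{proof}
Let $p$ and $q$ be the empirical means of two tuples $(y_k),(z_k)\in\setC^n$.
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
 2\cos(\Delta/2)\,\ol pq^2\le\frac1n\sum_{k=1}^n\big(h_{pq}(y_k)-h_{pq}(z_k)\big)
 \le\frac{2C_\Delta}{n}\,\ol pq\sum_{k=1}^n\ol{y_k}{z_k}.
\]
Thus $\ol pq\le\frac Kn\sum_k\ol{y_k}{z_k}$. This proves the second inequality in
\eqref{eq:main} and shows that $\mhat$ is continuous in $\Y$. With all $z_k=\mbar$, it
also shows that $\E[\ol\mbar\mhat^2]<\infty$. Now Lemmas~\ref{lem:lower},
\ref{lem:swap}, and~\ref{lem:upper}, in this order, give
\[
 2\cos(\Delta/2)\,\E\Big[\ol\mbar\mhat^2\Big]\le\E[G]
 \le\frac{C_\Delta}n\sum_{i=1}^n\E\Big[\ol{Y_i}{Y_i^i}\;\ol{\mhat}{\mhat^i}\Big],
\]
which is the first inequality.
\end{proof}

For $\kappa\le0$, we have $K=1$, and \eqref{eq:main} is \cite[Theorem~4.2]{RS26}. For
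$\kappa>0$, the identity $C_\Delta=C_{\Delta/2}/\cos(\Delta/2)$ gives
$K=C_\Delta^2/C_{\Delta/2}\le C_\Delta^2$. So \eqref{eq:main} implies
\cite[Theorem~5.1]{RS26}, which has $C_\Delta^2$ and $C_\Delta^4$ in place of $K$ and
$K^2$.

\section{Power Fr\'echet means in Hadamard spaces}\label{sec:power}

From now on, $\kappa=0$ and $\alpha\in(1,2)$. Put
\[
 a:=\alpha-1,\qquad\phi:=\frac{2-\alpha}{a},\qquad\beta:=\frac\alpha a=\phi+2 .
\]
We write $\lesssim$ for an inequality up to a factor that depends only on $\alpha$,
and $\|\cdot\|_t$ for the $L^t$ norm of a random variable.

\subsection{Preliminaries}

\begin{lemma}[Upper and lower estimate]\label{lem:power}
For $p,q,y,z\in\Q$,
\begin{equation}\label{eq:pupper}
 |h_{pq}(y)-h_{pq}(z)|\le\alpha2^{2-\alpha}\,\ol pq\,\ol yz^{a}.
\end{equation}
If $p=m(\mu)$ and $q=m(\nu)$, then
\begin{equation}\label{eq:plower}
 \ol pq^2\le\frac2{\alpha a}
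 \Big(\int\ol yp^a\,\dl\mu(y)+\ol pq^a\Big)^{\phi}\int h_{pq}\,\dl(\mu-\nu).
\end{equation}
\end{lemma}

\begin{proof}
Assume $\ell:=\ol pq>0$, and let $\gamma$ and $v$ be as in the proof of
Lemma~\ref{lem:upper}. By (FV), the right derivative of
$d(y,\gamma_t)^\alpha-d(z,\gamma_t)^\alpha$ is the first coordinate of
$-\alpha\big(J(v(y))-J(v(z))\big)$, where $J(\xi):=|\xi|^{a-1}\xi$ and $J(0):=0$. The
map $J$ is $a$-H\"older with constant $2^{1-a}$ (Lemma~\ref{lem:plane}), and $v$ is
$1$-Lipschitz by \eqref{eq:polar}. Integrating over $t\in[0,\ell]$ gives
\eqref{eq:pupper}.

For \eqref{eq:plower}, take the polar coordinates at $x=p$. Put $r:=\ol py$ and
$f(t):=|v(y)-(t,0)|^\alpha$. By (LC), $h_{pq}(y)\ge f(\ell)-f(0)$. The derivative $f'$
is absolutely continuous on $[0,\ell]$, and except at one point at most,
\[
 f''(t)\ge\alpha a\,|v(y)-(t,0)|^{\alpha-2}\ge\alpha a\,(r+\ell)^{\alpha-2}
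 \ge\alpha a\,(r^a+\ell^a)^{-\phi}.
\]
Taylor's formula therefore gives
\[
 h_{pq}(y)\ge-\alpha\ell\,r^a\cos\angle_p(y,q)
 +\tfrac12\alpha a\,\ell^2(r^a+\ell^a)^{-\phi}.
\]
Integrate against $\mu$, using \eqref{eq:foc} for the first term and Jensen's
inequality for the second. Since $q=m(\nu)$, we have $\int h_{pq}\,\dl\nu\le0$, and
\eqref{eq:plower} follows.
\end{proof}

\subsection{The coupling bound}

The bounds of \cite{RS26} involve the moments $\sigma_t:=\int\ol y\mbar^t\,\dl\mubar(y)$
and $\hat\sigma:=\int\ol y\mbar^a\,\dl\muhat(y)$, the displacements
$\eta_{ik}:=\ol{Y_k}{Y_k^i}^{a}$, and the quantities
\begin{gather*}
 D_n:=\frac1{n^2}\sum_{i,k=1}^n\E[\eta_{ii}\eta_{ik}],\qquad
 D_n^*:=\frac1{n^2}\sum_{i,k=1}^n\|\eta_{ii}\eta_{ik}\|_{\beta/2},\qquad
 \omega_n:=\|\hat\sigma-\sigma_a\|_\beta,\\
 A:=\frac1n\sum_{i=1}^n\E\Big[\eta_{ii}\,\ol{\mhat}{\mhat^i}\Big],\qquad
 \Phi(t):=\sigma_a^{\phi/2}t^{1/2}+t^{1/\alpha}.
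\end{gather*}

\begin{theorem}[Coupling bound]\label{thm:power}
The risk $N:=\E[\ol\mbar\mhat^\alpha]^{1/\alpha}$ satisfies
\[
 N\lesssim\Phi(A),\qquad
 N\lesssim\Phi(\sigma_a^\phi D_n)+\Phi(\omega_n^\phi D_n^*),\qquad
 N\lesssim\sigma_\alpha^{(2-\alpha)/\alpha}(D_n^*)^{1/2}.
\]
\end{theorem}

\begin{proof}
We begin with deterministic estimates. Put $X:=\ol\mbar\mhat$, and let $\hat\sigma^i$
be the analogue of $\hat\sigma$ for $\Y^i$. We have
$h_{\mhat\mbar}(\mbar)=-X^\alpha$ and $\int h_{\mhat\mbar}\,\dl\muhat\ge0$. So
\eqref{eq:pupper} with $z=\mbar$, integrated against $\muhat$, gives
$X^a\lesssim\hat\sigma$. Likewise, $\ol{\mbar}{\mhat^i}^a\lesssim\hat\sigma^i$. By the
triangle inequality for the metric $d^a$, the expression in large parentheses in
\eqref{eq:plower} is then $\lesssim\hat\sigma+\hat\sigma^i$ for
$(\mu,\nu)=(\muhat,\muhat^i)$. Combining \eqref{eq:plower} and \eqref{eq:pupper}, we
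obtain
\begin{equation}\label{eq:pstab}
 \ol{\mhat}{\mhat^i}\lesssim
 \big(\hat\sigma^\phi+(\hat\sigma^i)^\phi\big)\,\frac1n\sum_{k=1}^n\eta_{ik}.
\end{equation}
This holds for any two tuples, so $\mhat$ is continuous in $\Y$. Moreover, by
$X^a\lesssim\hat\sigma$ and Jensen's inequality,
\begin{equation}\label{eq:pmoment}
 \sigma_a+N^a\lesssim\|\hat\sigma\|_\beta\le\sigma_\alpha^{1/\beta}<\infty .
\end{equation}

Hence Lemma~\ref{lem:swap} applies, and with \eqref{eq:pupper} it gives
$\E[G]\lesssim A$. We have $G\ge0$ by the definition of the means, and
$X^2\lesssim(\sigma_a+X^a)^\phi G$ by \eqref{eq:plower}. Raise this to the power
$\alpha/2$ and apply H\"older's inequality with exponents $2/(2-\alpha)$ and
$2/\alpha$. The result is
\begin{equation}\label{eq:prisk}
 N^2\lesssim\|\sigma_a+X^a\|_\beta^\phi\;\E[G]\lesssim(\sigma_a+N^a)^\phi A .
\end{equation}
If $N^a\le\sigma_a$, this gives $N^2\lesssim\sigma_a^\phi A$. Otherwise, it gives
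$N^\alpha\lesssim A$. This proves the first bound.

Swapping $\Y$ and $\Y^i$ fixes each $\eta_{ik}$ and interchanges $\hat\sigma$ and
$\hat\sigma^i$. So \eqref{eq:pstab} yields
\begin{equation}\label{eq:pA}
 A\lesssim\frac1{n^2}\sum_{i,k=1}^n\E\big[\hat\sigma^\phi\eta_{ii}\eta_{ik}\big].
\end{equation}
As $\phi+2=\beta$, H\"older's inequality gives
$\E[|Z|^\phi\eta_{ii}\eta_{ik}]\le\|Z\|_\beta^\phi\,\|\eta_{ii}\eta_{ik}\|_{\beta/2}$
for every $Z\in L^\beta$. First take $Z=\hat\sigma-\sigma_a$. Then
$\hat\sigma^\phi\lesssim\sigma_a^\phi+|Z|^\phi$, and \eqref{eq:pA} gives
$A\lesssim\sigma_a^\phi D_n+\omega_n^\phi D_n^*$. The second bound now follows from the
first, because $\Phi$ is increasing and subadditive. Next take $Z=\hat\sigma$. Then
\eqref{eq:pA} and \eqref{eq:pmoment} give $A\lesssim\sigma_\alpha^{\phi/\beta}D_n^*$.
By \eqref{eq:prisk} and \eqref{eq:pmoment}, we conclude that
$N^2\lesssim\sigma_\alpha^{2\phi/\beta}D_n^*$. This is the third bound, since
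$\phi/\beta=(2-\alpha)/\alpha$.
\end{proof}

\appendix

\section{An auxiliary result}

The following inequality is classical in the theory of the $p$-Laplacian. Only
Section~\ref{sec:power} uses it.

\begin{lemma}\label{lem:plane}
Let $a\in(0,1)$ and $J(\xi)=|\xi|^{a-1}\xi$, with $J(0)=0$. Then
$|J(\xi)-J(\zeta)|\le2^{1-a}|\xi-\zeta|^a$ for all $\xi,\zeta\in\R^2$.
\end{lemma}

\begin{proof}
Let $r:=|\xi|$ and $s:=|\zeta|$, and write $\langle\xi,\zeta\rangle=(1-2\tau)rs$ with
$\tau\in[0,1]$. Then $|\xi-\zeta|^2=(1-\tau)(r-s)^2+\tau(r+s)^2$. We use
$|r^a-s^a|\le|r-s|^a$ and $r^a+s^a\le2^{1-a}(r+s)^a$, and then the concavity of
$t\mapsto t^a$, to obtain
\begin{align*}
 |J(\xi)-J(\zeta)|^2&=(1-\tau)(r^a-s^a)^2+\tau(r^a+s^a)^2\\
 &\le4^{1-a}\big((1-\tau)|r-s|^{2a}+\tau(r+s)^{2a}\big)
 \le4^{1-a}|\xi-\zeta|^{2a}.\qedhere
\end{align*}
\end{proof}

\end{document}
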